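# The decay of anisotropic fluctuations of all orders in homogeneous turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how homogeneous decaying turbulence returns to isotropy. Simulations have suggested that structure functions of orders 2, 4 and 6 do so with roughly the same exponent, and this was attributed to nearly Gaussian large scales of fixed size. We assume neither. We prove that, if the isotropic statistics decays self-similarly, then in every anisotropic sector: (i) the return exponent, measured without sign cancellations, is a concave nondecreasing function of the order; (ii) any return to isotropy forces the corresponding flatness to diverge, at a rate between two sharp bounds; (iii) if the rescaled probability density also stays regular at zero increment, the exponent is *exactly* independent of the order. Statement (iii) extends to the structure functions themselves, apart from a set of orders of dimension zero. Exact Navier–Stokes ensembles show that the classification is complete. We also solve an anisotropic case of three-dimensional Burgers turbulence, where sector $j$ has the exponent $j/2$, and bound from below the anisotropy imposed by a periodic box.

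## I. Introduction

Laboratory turbulence is seldom isotropic when it is produced, and one would like to know how fast it forgets its preferred directions. Most work on this problem concerns second-order statistics [1,2]. The large scales may remain anisotropic indefinitely, depending on the infrared spectrum [3,4], and even the asymptotic law for the energy is still under study [5]. Higher orders can be analysed with the SO(3) decomposition [6,7]. In forced flows this method has shown that each anisotropic sector has its own anomalous spatial exponents [8].

For the decay in time of higher orders, the reference result is that of Biferale, Boffetta, Celani, Lanotte, Toschi and Vergassola [9]. In a periodic box they found self-similar isotropic statistics, with energy proportional to $t^{-2}$. The sector $(4,0)$, divided by the isotropic one, fell as $t^{-\chi}$ with $\chi=0.3\pm0.1$ at orders $n=2,4,6$, and its flatness grew. They explained the common exponent by assuming almost Gaussian large scales and saturated integral scales. They left open whether intermittency produces a residual dependence on $n$, and what happens when the integral scale grows. We know of no later work that settles either point.

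This leaves several questions. Is the equality of the exponents exact? Does it survive far from Gaussian statistics and in unbounded flows? Can strong fluctuations become isotropic more slowly than weak ones? Is the growth of anisotropic intermittency avoidable?

In the first part of the paper we answer these questions for self-preserving flows, by inequalities that hold at each time and in each sector. Hölder's inequality and the Mellin transform are familiar in the study of isotropic scaling [1,10]. The new step is to continue the anisotropic moments to all complex orders, where Liouville's theorem leaves room for only one exponent. In the second part we use exact solutions to show that the results are sharp, and we compute the exponents for a nonlinear dynamics at infinite Reynolds number.

Self-preservation is a hypothesis in the first part. We do not derive it from the Navier–Stokes equations for turbulent data, nor do we derive the value $0.3$.

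## II. Statistical setup

### A. The observables

Let $\mathbf v$ be a homogeneous random field and $\delta_{\mathbf r}v=[\mathbf v(\mathbf x+\mathbf r,t)-\mathbf v(\mathbf x,t)]\cdot\hat{\mathbf r}$. We give the sphere unit total measure and use real orthonormal harmonics, so that $Y_{00}=1$ and $|Y_{jm}|\le\sqrt{2j+1}$. The quantities measured in [9] are

$$
S^{(n)}_{jm}=\int d\hat{\mathbf r}\,Y_{jm}\,\langle|\delta_{\mathbf r}v|^n\rangle,\qquad
\Pi^{(n)}_{jm}=\frac{S^{(n)}_{jm}}{S^{(n)}_{00}},\qquad
K^{(n)}_{jm}=\frac{|S^{(n)}_{jm}|}{|S^{(2)}_{jm}|^{n/2}} . \tag{1}
$$

We allow $n$ to be real. We fix a sector with $j>0$ and usually omit its indices. We also fix a velocity scale $U(t)$ and a separation $r(t)$, typically a given fraction of the integral scale $L(t)$. Put $X=|\delta_{\mathbf r}v|/U$ and $s_n(t)=S^{(n)}_{00}/U^n$.

The anisotropy of the fluctuations stronger than $yU$ is

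$$
G(y,t)=\int d\hat{\mathbf r}\,Y_{jm}\,\mathrm{Prob}(X>y),\qquad |G|\le1 .
$$

We need two of its integrals,

$$
M(n,t)=\int_0^\infty y^{n-1}G\,dy,\qquad A^{(n)}(t)=\int_0^\infty y^{n-1}|G|\,dy . \tag{2}
$$

For $n>0$, integration by parts gives $\Pi^{(n)}=nM(n,t)/s_n$. Thus $A^{(n)}$ is the anisotropic moment with the cancellations between different intensities removed. It equals $|M|$ whenever $G$ has one sign. The corresponding flatness is $\bar K^{(n)}=A^{(n)}/(A^{(2)})^{n/2}$.

We do not presuppose power laws. The decay exponent of a function $f$ is

$$
e[f]=\liminf_{t\to\infty}\frac{-\ln|f(t)|}{\ln t},
$$

and we write $\chi^{(n)}=e[\Pi^{(n)}]$ and $\bar\chi^{(n)}=e[A^{(n)}]$.

### B. The self-preservation hypothesis

Our first assumption involves the isotropic sector only.

**(H1)** For every $n>-1$, $s_n(t)$ is bounded for $t\ge t_0$.

This holds if the direction-averaged probability density function (PDF) of $X$ and its positive moments stay bounded. It does not require convergence to a limiting shape. For $n>0$, Hölder's inequality gives $s_n\ge s_{-1/2}^{-2n}$, so $s_n$ is also bounded away from zero.

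The second assumption says that no smaller velocity scale develops at the centre of the PDF.

**(H2)** For every integer $k\ge1$ there are a constant $C_k$ and coefficients $c_a(t),c_a'(t)$ such that, for $0<y\le1$ and $t\ge t_0$,

$$
|G-R_k|\le C_k\,y^k,\qquad R_k(y,t)=\sum_{a=1}^{k}\,[c_a(t)+c_a'(t)\ln y]\,y^a . \tag{3}
$$

By Taylor's formula, (H2) holds without logarithms if the projected PDF of $\delta_{\mathbf r}v/U$ has bounded derivatives of each order near zero. This covers Gaussian increments with variance of order $U^2$. It also covers strongly intermittent ones, such as lognormal mixtures of Gaussians [11] with bounded parameters.

Below, $C$ and $c$ are positive constants independent of $t$. They may depend on the orders, on $j$, on a small number $\varepsilon>0$ and on the bounds in the hypotheses. No relation between different times is used. The inequalities therefore apply on the finite self-similar window of a flow at finite Reynolds number, uniformly in the viscosity if the hypotheses are uniform.

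## III. The decay of anisotropic fluctuations

### A. Consequences of isotropic self-similarity

**Theorem 1.** *Assume (H1). For $-1<n<p$ and every small $\varepsilon>0$,*

$$
A^{(p)}\le C\,[A^{(n)}]^{1-\varepsilon},\qquad A^{(n)}\le C\,[A^{(p)}]^{\frac{n+1}{p+1}-\varepsilon}. \tag{4}
$$

*The function $\bar\chi^{(n)}$ is either identically infinite, or nonnegative, concave and nondecreasing on $(-1,\infty)$. For $n>2$, whenever $A^{(2)}\neq0$,*

$$
c\,[A^{(2)}]^{-\frac{n-2}{6}+\varepsilon}\le \bar K^{(n)}\le C\,[A^{(2)}]^{-\frac{n-2}{2}-\varepsilon}. \tag{5}
$$

*Proof.* Since $Y_{jm}$ has zero mean, $-G$ is the projection of $\mathrm{Prob}(X\le y)$. Apply Markov's inequality to $X^z$, using this form of $G$ for $z<0$ and the original one for $z\ge0$. We obtain

$$
|G(y,t)|\le\sqrt{2j+1}\;s_z(t)\,y^{-z},\qquad z>-1 . \tag{6}
$$

Taking $z<n$ for $y<1$ and $z>n$ for $y>1$ shows that $A^{(n)}$ is bounded in time for every $n>-1$.

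By Hölder's inequality $\ln A^{(n)}$ is convex in $n$. Interpolate $p$ between $n$ and a large order $z$. The weight of $n$ is $(z-p)/(z-n)$, which tends to 1, and this gives the first inequality in (4). Next interpolate $n$ between an order $z$ close to $-1$ and $p$. The weight of $p$ is $(n-z)/(p-z)$, which tends to $(n+1)/(p+1)$, and this gives the second.

A lower limit of concave functions is concave, so the statements on $\bar\chi^{(n)}$ follow. Finally, (5) is (4) for the orders $2$ and $n$, divided by $[A^{(2)}]^{n/2}$. ∎

In the sense of $A^{(n)}$, then, strong fluctuations never have a smaller exponent than weak ones. If one order returns to isotropy algebraically, all orders do. If orders 2 and 4 have the same exponent, concavity extends it to all $n\ge2$. By (5), $\bar K^{(n)}$ diverges as soon as $A^{(2)}\to0$.

### B. Independence of the order

Our main result is the following.

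**Theorem 2.** *Assume (H1) and (H2), and let $\varepsilon>0$ be small.*

*(a) For all $n,p>-1$, $A^{(n)}\le C[A^{(p)}]^{1-\varepsilon}$. Hence $\bar\chi^{(n)}=\bar\chi$ does not depend on $n$.*

*(b) For any two compact intervals $I,I'\subset(0,\infty)$ of positive length,*

$$
\max_{n\in I'}|\Pi^{(n)}(t)|\le C\Big[\max_{n\in I}|\Pi^{(n)}(t)|\Big]^{1-\varepsilon}. \tag{7}
$$

*(c) There is $\chi^*\in[0,\infty]$ such that $\chi^{(n)}\ge\chi^*$ for all $n>0$, with equality outside a set of Hausdorff dimension zero. In particular, equality holds wherever $\chi^{(n)}$ is continuous in $n$.*

*(d) Suppose also that each $y$-derivative of $G$ is bounded on $(0,\infty)$ uniformly in time, and that $G(\cdot,t)$ changes sign at most $N$ times. Then $\chi^*=\bar\chi$, and $\chi^{(n)}=\chi^*$ for all but at most $N$ orders $n>0$.*

Exceptional orders have to be allowed. If $G=t^{-1}g_1(y)+t^{-2}g_2(y)$, one particular moment of $g_1$ may happen to vanish.

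*Proof of (a).* By (4) we may assume $n<p$, and by boundedness that $0<A^{(p)}\le1$. The functions of the form $R_k$ make up a finite-dimensional space invariant under dilations of $y$. All norms on it are equivalent, so rescaling gives

$$
\int_0^h y^{n-1}|R_k|\,dy\le C\,h^{n-p}\int_0^h y^{p-1}|R_k|\,dy ,
$$

with $C$ independent of $h$. For $h\le1$, (3) lets us replace $R_k$ by $G$ on both sides at the cost of $Ch^{n+k}$. For $y>h$ we have $y^{n-1}\le h^{n-p}y^{p-1}$. Therefore

$$
A^{(n)}\le C\,\big[h^{n-p}A^{(p)}+h^{n+k}\big].
$$

The choice $h^{p+k}=A^{(p)}$ yields the power $(n+k)/(p+k)$, which tends to 1 as $k\to\infty$.

*Proof of (b).* By (6), $M(z,t)$ is analytic for $\mathrm{Re}\,z>-1$. There we can write

$$
M(z,t)=\int_1^\infty y^{z-1}G\,dy+\int_0^1y^{z-1}(G-R_k)\,dy+\sum_{a=1}^k\Big[\frac{c_a}{z+a}-\frac{c_a'}{(z+a)^2}\Big]. \tag{8}
$$

By (3) and (6), both integrals are analytic for $\mathrm{Re}\,z>-k$ and locally bounded there, uniformly in time. The coefficients $c_a,c_a'$ are bounded because $|R_k|\le1+C_k$ on $(0,1]$. Since $k$ is arbitrary and $1/\Gamma(z+1)$ vanishes at the negative integers, the function

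$$
F(z,t)=M(z,t)/\Gamma(z+1)^2 \tag{9}
$$

is entire in $z$ and bounded on each compact set, uniformly in time. On compact subsets of $(0,\infty)$, $|F(n,t)|$ and $|\Pi^{(n)}(t)|$ are comparable.

Write $I=[n_0-d,n_0+d]$ and set $z=n_0+d(w+w^{-1})/2$. The circle $|w|=1$ is mapped onto $I$. For some $\rho>1$, the circle $|w|=\rho$ is mapped onto an ellipse enclosing $I'$. The maximum principle and Hadamard's three-circles theorem, with radii $1<\rho<R$, give

$$
\max_{I'}|F|\le C_R\,\big[\max_I|F|\big]^{1-\ln\rho/\ln R}.
$$

Taking $R$ large proves (7).

*Proof of (c).* We use three classical facts [12,13]:

- If subharmonic functions $u_k$ on $\mathbb C$ are locally uniformly bounded above, the upper semicontinuous regularization $u^*$ of $u=\limsup u_k$ is subharmonic and equals $u$ outside a polar set (Brelot–Cartan).
- A subharmonic function bounded above on $\mathbb C$ is constant (Liouville).
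- Polar sets in the plane have Hausdorff dimension zero.

Define $\chi^*=\inf_{z\in\mathbb C}e[F(z,\cdot)]\ge0$. Then $\chi^{(n)}\ge\chi^*$, and there is nothing more to prove if $\chi^*=\infty$.

Otherwise, for each integer $i\ge1$ choose $z_i$ with $e[F(z_i,\cdot)]\le\chi^*+1/i$, and times $t_k\to\infty$ along which this exponent is attained. The functions

$$
u_k(z)=\ln|F(z,t_k)|/\ln t_k
$$

are subharmonic and locally uniformly bounded above. Their upper limit $u$ is nonpositive on the whole plane. Hence $u^*$ is a constant, and it is at least $u(z_i)\ge-\chi^*-1/i$. Outside a polar set we thus have

$$
e[F(z,\cdot)]\le-u(z)\le\chi^*+1/i .
$$

The union over $i$ of the excluded sets has dimension zero. Its complement is dense in $(0,\infty)$, which gives the assertion on continuity.

*Proof of (d).* Fix distinct positive orders $n_0,\dots,n_N$. At a given time let $\delta=\max_y|G|>0$ be attained at $y_0$. The Landau–Kolmogorov inequality on the half-line,

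$$
\|G'\|_\infty\le C\,\|G\|_\infty^{1-1/k}\,\|G^{(k)}\|_\infty^{1/k},
$$

gives $\|G'\|_\infty\le C\delta^{1-\varepsilon}$. Since $G(0)=0$, we have $y_0\ge c\delta^\varepsilon$, and $|G|\ge\delta/2$ on $[y_0,y_0+c\delta^\varepsilon]$. By (6) with $z=1/\varepsilon$, also $y_0\le C\delta^{-\varepsilon}$. In the variable $x=\ln y$, therefore, $|G|\ge\delta/2$ on an interval $[x_0,x_0+h]$ with

$$
h=c\,\delta^{2\varepsilon},\qquad |x_0|\le\varepsilon\ln(1/\delta)+C .
$$

If $G$ has $N'\le N$ sign changes, choose $f(x)=\sum_{i=0}^{N'}b_ie^{n_ix}$, with $\max|b_i|=1$, that vanishes at all of them. By Rolle's theorem such a sum has at most $N'$ zeros counted with multiplicity. So $f$ changes sign exactly where $G$ does, and $fG$ has one sign.

The Vandermonde matrix of the $n_i$ is invertible. Hence the Taylor polynomial of $f$ of degree $N$ at $x_0$ has a coefficient of size at least $c\mu$, where $\mu=\max_i|b_i|e^{n_ix_0}$. Equivalence of norms on polynomials gives

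$$
\int_{x_0}^{x_0+h}|f|\,dx\ge c\mu h^{N+1}-C\mu h^{N+2}.
$$

The second term is absorbed by reducing the constant in $h$. With $D=2N+2+\max_i n_i$ we conclude that

$$
\Big|\sum_i b_iM(n_i,t)\Big|=\int|fG|\,dx\ge c\,\delta^{1+D\varepsilon}.
$$

On the other hand, (6) gives $A^{(2)}\le\delta^{1-\varepsilon}\int y|G|^\varepsilon dy\le C\delta^{1-\varepsilon}$. Letting $\varepsilon\to0$, we find $\min_i\chi^{(n_i)}\le\bar\chi$.

Since $|M(n,t)|\le A^{(n)}$, every $\chi^{(n)}$ is at least $\bar\chi$. Among any $N+1$ orders, at least one therefore has the exponent $\bar\chi$. Comparison with (c) gives $\chi^*=\bar\chi$. ∎

### C. Flatness and growing integral scales

Suppose that the orders $2$ and $n$ are not exceptional and follow power laws. Then (1) and Theorem 2 give

$$
K^{(n)}=t^{\,\chi^*(n/2-1)+o(1)} . \tag{10}
$$

This is the law obtained in [9] from near-Gaussianity. It is exact under (H1) and (H2), however large the isotropic flatness.

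Theorem 2 also fixes the role of spatial intermittency. Adopt the inertial-range form proposed in [9], which can be written

$$
\Pi^{(n)}(r,t)=b_n(t)\,[r/L(t)]^{\zeta^{(n)}_j-\zeta^{(n)}_0},
$$

with any sector-dependent integral scale absorbed in $b_n$. Let $L\sim t^\beta$. Theorem 2, applied at a fixed value of $r/L$, shows that $b_n$ has the exponent $\chi^*$ at all nonexceptional orders. At a fixed $r$ that stays in the inertial range, the exponent is therefore

$$
\chi^*+\beta\,\big(\zeta^{(n)}_j-\zeta^{(n)}_0\big). \tag{11}
$$

A single temporal exponent per sector suffices. All remaining dependence on the order comes from the drift of $r/L$, and in a box, where $\beta=0$, there is none.

## IV. The decay of exactly solvable flows

### A. Navier–Stokes ensembles

We now show that the Navier–Stokes equations place no further restriction on the finite exponents of Theorem 1, and that (H2) cannot be dropped from Theorem 2.

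**Theorem 3.** *Let $j\ge2$ be even, and let $\xi:(-1,\infty)\to[0,\infty)$ be concave. There is a homogeneous ensemble of smooth solutions of the unforced Navier–Stokes equations in $\mathbb R^3$, with energy asymptotically proportional to $t^{-2}$, which satisfies (H1) and has $\bar\chi^{(n)}=\xi(n)$ in the sector $(j,m)$. It also has $\chi^{(n)}=\xi(n)$ for $n>0$, apart from isolated orders. If $\xi$ is constant, (H2) holds.*

*Proof.* Choose units with viscosity $1/2$, and put $\tau=t+1$, $r=\sqrt\tau$ and $U=1/\tau$. For an orthonormal frame $(\mathbf e,\mathbf e_1,\mathbf e_2)$, the field

$$
\mathbf v=w_1(\mathbf e\cdot\mathbf x,t)\,\mathbf e_1+w_2(\mathbf e\cdot\mathbf x,t)\,\mathbf e_2
$$

is a solution with constant pressure whenever $w_1,w_2$ solve the heat equation. We take them independent, centred, stationary and Gaussian, with covariance

$$
\frac{a^2}{2}\Big[\int_0^\infty k^3e^{-k^2\tau}\cos kx\,dk+\theta\,\kappa^4e^{-\kappa^2\tau}\cos\kappa x\Big],\qquad\theta\in\{0,1\}.
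$$

Let $\mu=\mathbf e\cdot\hat{\mathbf r}$ and $q=\kappa\sqrt\tau$, and let $Z$ be a standard Gaussian variable. Then $X$ has the law of $a\sigma_\theta|Z|$, where

$$
\sigma_\theta^2=\mu^2(1-\mu^2)f_\theta,\qquad
f_\theta=\int_0^\infty k^3e^{-k^2}\frac{1-\cos k\mu}{\mu^2}\,dk+\theta\,q^4e^{-q^2}\frac{1-\cos q\mu}{\mu^2}.
$$

Uniformly in $q$, the functions $f_\theta(\mu)$ are smooth and bounded away from zero on $[-1,1]$. Also $0\le f_1-f_0\le q^6e^{-q^2}$.

Draw the frame uniformly, and then set $\theta=1$ with probability $\frac12[1+Y_{jm}(\mathbf e)/\sqrt{2j+1}]$. By the Funk–Hecke formula this ensemble has $G=g_q(y/a)$, with

$$
g_q(y)=\frac{1}{2\sqrt{2j+1}}\int_0^1P_j(\mu)\big[\mathrm{Prob}(\sigma_1|Z|>y)-\mathrm{Prob}(\sigma_0|Z|>y)\big]d\mu ,
$$

where $P_j$ is the Legendre polynomial. Its Mellin transform is

$$
\hat g_q(z)=c\,\frac{2^{z/2}}{z}\,\Gamma\Big(\frac{z+1}{2}\Big)\int_0^1P_j(\mu)\,\mu^z(1-\mu^2)^{z/2}\big(f_1^{z/2}-f_0^{z/2}\big)\,d\mu . \tag{12}
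$$

The bracket in $g_q$ is nonnegative. The same computation with $|P_j|\le1$ therefore gives

$$
\int_0^\infty y^{n-1}|g_q|\,dy\le C\,q^6e^{-q^2},\qquad n>-1 . \tag{13}
$$

Moreover, $\hat g_q(2)$ is a positive multiple of $\int_0^1P_j\,(1-\mu^2)(1-\cos q\mu)\,d\mu$. If this vanished for every $q$, then $\mu^2(1-\mu^2)P_j$ would be orthogonal to all even polynomials, including itself. We can thus fix $q_*>0$ with $\hat g_{q_*}(2)\ne0$.

A nonnegative concave function on $(-1,\infty)$ is the infimum of countably many lines $\xi_l(n)=\gamma_l+\beta_l(n+1)$ with $\gamma_l,\beta_l\ge0$. One may take supporting lines at the rational points. List them for $l\ge1$ so that each occurs infinitely often, and let $T_l=2^{l!}$. With probability $p_l$ we use the ensemble above with parameters $a_l,\kappa_l$, where

$$
p_l=2^{-l-1}T_l^{-\gamma_l-\beta_l},\qquad a_l=T_l^{-\beta_l},\qquad\kappa_l=q_*T_l^{-1/2}.
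$$

With the remaining probability we take $a=1$, $\theta=0$ and a uniform frame.

We have $p_la_l^n=2^{-l-1}T_l^{-\xi_l(n)}\le2^{-l-1}$. By dominated convergence, $\tau^2\langle|\mathbf v|^2\rangle$ and every $s_n$ with $n>-1$ are bounded and tend to positive limits. This proves (H1) and the energy law.

The mixture has $G=\sum_lp_l\,g_{q_l}(y/a_l)$, with $q_l=q_*\sqrt{\tau/T_l}$. By (13),

$$
A^{(n)}\le C\tau^{-\xi(n)}\sum_l2^{-l}q_l^{6+2\xi(n)}e^{-q_l^2}\le C\tau^{-\xi(n)} .
$$

At $\tau=T_l$, term $l$ alone would give $A^{(n)}=c\,2^{-l}T_l^{-\xi_l(n)}$. The earlier terms have $q^2\ge q_*^2T_l^{1/2}$, and the later ones have $q^6\le CT_l^{-3l}$. By (13), both groups are smaller than any fixed power of $T_l$ as $l\to\infty$. Following the occurrences of one line, and then taking the infimum over lines, we get $\bar\chi^{(n)}=\xi(n)$. The same estimates give $\chi^{(n)}=\xi(n)$ except at the zeros of $\hat g_{q_*}$, which are isolated.

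If $\xi$ is constant, all $a_l=1$. Repeated integration by parts near $\mu=0$ and $\mu=1$ continues the integral in (12) to the whole plane. The continuation has at most simple poles, at the negative integers, and grows polynomially in vertical strips, uniformly in $q$. The Gamma function adds simple poles at the negative odd integers and decays exponentially in these strips. Moving the Mellin inversion contour to $\mathrm{Re}\,z=-k-\frac12$ gives (3) for $g_q$, uniformly in $q$, and hence for $G$. ∎

These ensembles have no nonlinear transfer and are not meant as models of turbulence. They show that no particular value of the exponent follows from the equations of motion and self-preservation alone.

### B. Burgers turbulence

Consider now the inviscid limit of the Burgers equation for $\mathbf v=\nabla\Phi$ in $\mathbb R^3$,

$$
\Phi(\mathbf x,t)=\min_{\mathbf y}\big[\Phi(\mathbf y,0)+|\mathbf x-\mathbf y|^2/2t\big]. \tag{14}
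$$

Its isotropization for short-range initial correlations was described in [14]. The limiting state is that of Kida [15], which has a Poisson representation [16]. We use an anisotropic version of that representation to obtain the rates.

Let $(\mathbf y_i,h_i)$ be a Poisson process of intensity $e^h\,dh\,d^3y$, and let $B=\mathrm{diag}(B_1,B_1,B_3)$ with distinct positive $B_1,B_3$. Minimizing each paraboloid separately in (14) shows that

$$
\Phi(\mathbf x,t)=\min_i\big[h_i+\tfrac12(\mathbf x-\mathbf y_i)\cdot(B+t)^{-1}(\mathbf x-\mathbf y_i)\big] \tag{15}
$$

is an exact homogeneous solution for $t\ge0$.

**Theorem 4.** *Let $r=\lambda\sqrt t$, and let $n$ and $j=2p$ be positive even integers. For the flow (15),*

$$
\Pi^{(n)}_{j0}=\frac{(-1)^p\,b_{n,p}(\lambda)}{t^{p}}\int d\hat{\mathbf r}\,Y_{j0}\,(\hat{\mathbf r}\cdot B\hat{\mathbf r})^p+O(t^{-p-1}),\qquad
\lim_{\lambda\to0}b_{n,p}=\binom{(n+1)/2}{p}. \tag{16}
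$$

*For all but countably many $\lambda>0$, the leading term is nonzero for all such $n$ and $j$, so that $\chi^{(n)}_{j0}=j/2$.*

*Proof.* Let $\mathbf V$ be the isotropic velocity field obtained from (15) when $B+t$ is replaced by the identity. A linear change of coordinates multiplies the Poisson intensity by a constant, which a shift of $h$ removes. With $\boldsymbol\rho=(B+t)^{-1/2}\mathbf r$, it follows that $r\,\delta_{\mathbf r}v$ and $\rho\,\delta_{\boldsymbol\rho}V$ have the same law. Hence

$$
\langle(\delta_{\mathbf r}v)^n\rangle=r^{-n}W_n(\rho^2),\qquad W_n(\rho^2)=\rho^n\langle(\delta_{\boldsymbol\rho}V)^n\rangle . \tag{17}
$$

We recall the standard computation of the law of $\delta_{\boldsymbol\rho}V$. On a line, the transverse coordinates are absorbed in $h$. This leaves parabolas $h+(x-y)^2/2$ with intensity $e^h\,dh\,dy$, after another shift. If the minimizers at $x=-\rho/2$ and $x=\rho/2$ are centred at $a$ and $b$, then $\delta_{\boldsymbol\rho}V=\rho-(b-a)$.

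Write the two minimum values as $u+\rho^2/8\pm z\rho/2$, a change of variables with Jacobian $\rho$. The region that must be free of points is $e^h<e^u\phi(y)$, where

$$
\phi(y)=\exp\big(-y^2/2+\rho|y-z|/2\big),\qquad J(z,\rho)=\int\phi(y)\,dy .
$$

Two distinct minimizers lie on its boundary, with $a<z<b$. Their density is $\rho\,e^{2u}\phi(a)\phi(b)\exp(-e^uJ)$. Integration over $u$ gives

$$
\langle(\delta_{\boldsymbol\rho}V)^n\rangle=\rho^n+\rho\int_{a<z<b}\big[(\rho-b+a)^n-\rho^n\big]\frac{e^{-(a^2+b^2)/2+\rho(b-a)/2}}{J(z,\rho)^2}\,da\,dz\,db . \tag{18}
$$

For real $\rho$, $J$ is positive. As $|z|\to\infty$, $Je^{-\rho|z|/2}\to\sqrt{2\pi}\,e^{\rho^2/8}$, locally uniformly in complex $\rho$. Thus $|J|^{-2}\le Ce^{C|z|}$ in a complex neighbourhood of each real $\rho$, and the Gaussian factor makes (18) analytic there. It follows that $W_n(s)=s^{(n+1)/2}d_n(\sqrt s)$, with $d_n$ real-analytic and

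$$
d_n(0)=\frac1{2\pi}\int_{a<b}(b-a)^{n+1}e^{-(a^2+b^2)/2}\,da\,db>0 .
$$

Now insert $\rho^2=\lambda^2\sum_{k\ge0}(-t)^{-k}\,\hat{\mathbf r}\cdot B^k\hat{\mathbf r}$ in (17) and expand about $\lambda^2$. The coefficient of $t^{-k}$ is a sum of products of at most $k$ quadratic forms in $\hat{\mathbf r}$. The harmonic $Y_{2p,0}$ is orthogonal to all polynomials of degree below $2p$. The first surviving term is therefore that of (16), with

$$
b_{n,p}(\lambda)=\frac{\lambda^{2p}\,W_n^{(p)}(\lambda^2)}{p!\,W_n(\lambda^2)} .
$$

The stated limit follows from the form of $W_n$. It is nonzero because $(n+1)/2$ is not an integer, so the analytic function $b_{n,p}$ has isolated zeros. Finally, the angular integral in (16) equals $(B_3-B_1)^p\sqrt{4p+1}\int_0^1\mu^{2p}P_{2p}\,d\mu\neq0$. ∎

This flow has a growing integral scale. Its scaling is strongly anomalous, since by (18) every even structure function is linear in $r$ at small separations. Its return exponents are nevertheless the same at all even orders, although they depend on the sector.

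## V. Decay in a periodic box

Theorem 2 does not assert that $\chi^*$ is positive. This matters for the sector $(4,0)$, which overlaps with a harmonic invariant under the symmetries of the cube.

Let $\mathbf v$ be any incompressible homogeneous field of period $2\pi$, with spectral tensor $\mathcal E_{ab}(\mathbf k)=\mathrm{Re}\langle\hat v_a\hat v_b^*\rangle$. Let $E=\langle|\mathbf v|^2\rangle$, and let $E_1$ be the contribution of the shell $|\mathbf k|=1$. There is an integrable weight $w\ge0$, independent of the flow, such that

$$
\int_0^\infty w(r)\,|\Pi^{(2)}_{40}(r,t)|\,dr\ge E_1(t)/E(t). \tag{19}
$$

To prove this, choose a smooth function $\Lambda$ supported in $(1/2,\sqrt2)$, with $\Lambda(1)=0$ and $\Lambda'(1)=1$. Let $\hat\psi(\mathbf k)=\Lambda(|\mathbf k|)P_4(\hat k_z)$. Its inverse Fourier transform is a Schwartz function of the form $\psi=f(r)P_4(\hat r_z)$. We have

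$$
r^2\langle(\delta_{\mathbf r}v)^2\rangle=2\sum_{\mathbf k}\mathcal E_{ab}\,r_ar_b\,(1-\cos\mathbf k\cdot\mathbf r).
$$

Using $\mathcal E_{ab}k_b=0$, we obtain

$$
\int\psi\,r^2\langle(\delta_{\mathbf r}v)^2\rangle\,d^3r=2\sum_{\mathbf k}\mathcal E_{ab}\,\partial_a\partial_b\hat\psi(\mathbf k)=2\sum_{|\mathbf k|=1}\mathrm{tr}\,\mathcal E(\mathbf k)\,P_4(\hat k_z)\ge\tfrac34E_1 ,
$$

because $P_4(\pm1)=1$ and $P_4(0)=3/8$. The left side equals $\frac{4\pi}{3}\int f\,r^4S^{(2)}_{40}\,dr$, and $S^{(2)}_{00}\le4E$. This gives (19).

Since $|\Pi^{(2)}_{40}|\le3$, this ratio cannot tend to zero at almost every separation while the first shell keeps a finite share of the energy. The bound involves separations comparable with the box and larger, so it does not exclude a decay inside the inertial range.

For Burgers turbulence the obstruction does reach the inertial range. Take any homogeneous, continuous, periodic initial potential with a unique minimum per cell. The minimizer in (14) stays within $\sqrt3\pi$ of $\mathbf x$. For almost every $\mathbf x$ it tends to the nearest copy of that minimum, which produces the frozen cells described in [14]. Hence $E\sim t^{-2}$, and for $r<2\pi$, in law,

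$$
t\,\delta_{\mathbf r}v\to r-2\pi\sum_a\epsilon_a|\hat r_a| .
$$

Here the $\epsilon_a\in\{0,1\}$ record the crossing of cell walls. They are independent, with means $r|\hat r_a|/2\pi$. For $n>1$ and $r\to0$, the limiting moment is asymptotic to $(2\pi)^{n-1}r\sum_a|\hat r_a|^{n+1}$. Using $\int_0^1\mu^sP_4\,d\mu=s(s-2)/[(s+1)(s+3)(s+5)]$, we find

$$
\lim_{r\to0}\lim_{t\to\infty}\Pi^{(n)}_{40}=\frac74\,\frac{n^2-1}{(n+4)(n+6)} . \tag{20}
$$

The exponent is again common to these orders, but its value is zero.

## VI. Conclusions

We have determined how the rate of return to isotropy can depend on the order in a self-similar decay. Self-similarity of the isotropic sector allows exactly the nonnegative concave functions as finite exponents $\bar\chi^{(n)}$, and it forces the flatness $\bar K^{(n)}$ to diverge whenever isotropy is recovered. Regularity of the PDF at zero increment reduces these functions to constants. Under these two hypotheses, the approximate equality seen at three orders in [9] becomes an exact law, up to the cancellations described in Theorem 2. It holds in every sector, for bounded and unbounded flows, and with no Gaussian assumption.

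The value of the constant depends on the dynamics and on the geometry. For Burgers turbulence we found $j/2$ in an unbounded flow, and zero for the sector $(4,0)$ in a box. Computing it for turbulent Navier–Stokes flow, and proving (H1) and (H2) there, remain open. In future simulations it would be useful to measure $A^{(n)}$, which has no exceptional orders, and to separate the cubic harmonic from the rest of the sector $j=4$.
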